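\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath}

\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\conv}{conv}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{A pigeonhole proof of the tolerated Tverberg theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of García-Colín, Raggi and Roldán-Pensado that, for fixed $d$ and $r$, a Tverberg partition into $r$ parts with tolerance $t$ is guaranteed by $rt+o(t)$ points of $\R^d$. The only tools are Radon's lemma and the pigeonhole principle.
\end{abstract}

\maketitle

\section{Introduction}

A partition $A_1,\dots,A_r$ of a set of points in $\R^d$ is a \emph{Tverberg partition} if the convex hulls of its parts share a point. Tverberg \cite{Tve} proved that $(d+1)(r-1)+1$ points always have one.

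The partition has \emph{tolerance} $t$ if $\bigcap_{i=1}^r\conv(A_i\setminus Y)\neq\emptyset$ whenever $|Y|\le t$. Let $N(d,t,r)$ be the least $N$ such that every set of $N$ or more points in $\R^d$ has a partition into $r$ parts with tolerance $t$.

The first upper bound was Larman's $N(d,1,2)\le 2d+3$ \cite{Lar}. García-Colín \cite{GC} extended it to all $t$, and Soberón and Strausz \cite{SS} to all $r$, in the form $N(d,t,r)\le(r-1)(t+1)(d+1)+1$. Mulzer and Stein \cite{MS} found that $N(1,t,r)=r(t+2)-1$. In the other direction, Soberón \cite{Sob15} showed that $r(t+\lfloor d/2\rfloor+1)$ points are necessary when $r\ge2$.

This note gives a new proof of the following result.

\begin{theorem}[García-Colín, Raggi and Roldán-Pensado \cite{GRR}]\label{thm:main}
Let $d$ and $r$ be fixed positive integers. Then, as $t\to\infty$,
$$N(d,t,r)=rt+o(t).$$
\end{theorem}

The original proof combines a $d$-dimensional Erdős--Szekeres theorem, a description of order-type homogeneous sets by hyperplane crossings, and the centerpoint theorem. Roldán-Pensado \cite{RP} recently replaced the last of these by a separation argument. Soberón \cite{Sob18} obtained the error term $O(\sqrt{t\log t})$ from a random partition, using Sarkaria's tensor construction, a count of the subsets cut off by half-spaces, and Hoeffding's inequality. Lopez and Soberón \cite{LS} found the true order of the error, $t^{1/2-1/(2d)}$ for $d,r\ge2$, by a reduction to the discrepancy of half-spaces. For Theorem \ref{thm:main} alone one can apply their reduction to a random coloring, which still takes a separation theorem for $r$ convex sets, the count of half-spaces and a tail bound. Random labelings also give topological versions \cite{Top}.\footnote{We have seen only excerpts of the preprint \cite{Top}.}

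Our proof needs none of these tools. It involves no hyperplanes, no probability and no general position assumption. Its error term, $O(t/\log\log t)$, is weaker than those of \cite{Sob18,LS}; the gain is in simplicity.

The idea is to find many blocks of $r$ points whose transversals all have the same Tverberg partitions, and to give one point of each block to each part. We never need to know which partitions these are. Whichever part a block is asked to serve, it has a point in that part.

The plan of extracting many homogeneous subsets and adding up their tolerances is taken from \cite{GRR}; the addition step is also in \cite{MS}. Sets whose transversals all behave alike come from the same-type lemma of Bárány and Valtr \cite{BV}, who also proved a Tverberg theorem for transversals. Ramsey arguments on the Tverberg partitions of point sequences appear in the work of Bukh, Loh and Nivasch \cite{BLN}, Pór \cite{Por}, and Frick and Jeffs \cite{FJ}. What we add is the proof of Lemma \ref{lem:key}, which makes any geometric study of the homogeneous subsets unnecessary.

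Section \ref{sec:prelim} proves the two classical facts that we use. The partitions are built in Section \ref{sec:tol}, and Theorem \ref{thm:main} is deduced in Section \ref{sec:bounds}.

\section{Preliminaries}\label{sec:prelim}

From now on $d$ and $r$ are fixed, and $[k]=\{1,\dots,k\}$.

\subsection{Tverberg partitions}

We need Tverberg's theorem only without its sharp constant. In this form it follows from Radon's lemma by a doubling argument, as in Jamison \cite{Jam}.

\begin{lemma}\label{lem:tv}
There is an integer $m=m(d,r)$ such that every set of $m$ points in $\R^d$ has a Tverberg partition into $r$ parts.
\end{lemma}

\begin{proof}
Since parts can be merged, it is enough to show that $(d+2)^h$ points have a Tverberg partition into $2^h$ parts. This is trivial for $h=0$. Given $(d+2)^{h+1}$ points, split them into $d+2$ equal groups. By induction, group $g$ has a partition into sets $P_{g,i}$, $i\in[2^h]$, whose hulls share a point $p_g$. Radon's lemma (split an affine dependence of $p_1,\dots,p_{d+2}$ by signs) gives a partition $U,V$ of $[d+2]$ and a point in $\conv\{p_g:g\in U\}\cap\conv\{p_g:g\in V\}$. This point lies in the hull of each of the $2^{h+1}$ sets $\bigcup_{g\in U}P_{g,i}$ and $\bigcup_{g\in V}P_{g,i}$.
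\end{proof}

\subsection{The pigeonhole principle for products}

The next lemma is a standard case of the product Ramsey theorem; see \cite{GRS}, and \cite{Erd} for a density version.

\begin{lemma}\label{lem:box}
For all $k,c\ge1$ there is an integer $M(k,c)$ with the following property. If $|X|\ge M(k,c)$ and a function $f$ on $X^k$ takes at most $c$ values, then $f$ is constant on $B_1\times\dots\times B_k$ for some pairwise disjoint $r$-element sets $B_1,\dots,B_k\subset X$.
\end{lemma}

\begin{proof}
By the pigeonhole principle we can take $M(1,c)=cr$. For $k>1$ let
\begin{equation}\label{eq:rec}
M(k,c)=cr+M\bigl(k-1,c(cr)^r\bigr),
\end{equation}
and set aside a set $Z\subset X$ of $cr$ elements. For each $x\in(X\setminus Z)^{k-1}$, the function $f(x,\cdot)$ has a constant value $v(x)$ on some $r$-element set $B(x)\subset Z$. The pair $(v(x),B(x))$ takes at most $c(cr)^r$ values. By induction it is constant on a product $B_1\times\dots\times B_{k-1}$ of disjoint $r$-element subsets of $X\setminus Z$. Let $B_k$ be the value of $B(x)$ on this product.
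\end{proof}

\section{Tolerance of partitions}\label{sec:tol}

In this section all partitions have $r$ parts, and $m$ is the number from Lemma \ref{lem:tv}.

\subsection{Tolerance of homogeneous blocks}

Define the \emph{pattern} of a sequence $x=(x_1,\dots,x_k)$ of points in $\R^d$ to be the set of all $r$-tuples $(I_1,\dots,I_r)$ of pairwise disjoint subsets of $[k]$ such that
$$\bigcap_{i=1}^r\conv\{x_j:j\in I_i\}\neq\emptyset.$$
There are at most $2^{(r+1)^k}$ patterns. Put $M_k=M\bigl(k,2^{(r+1)^k}\bigr)$.

\begin{lemma}\label{lem:key}
Let $k\ge m$. Every set of at least $M_k$ points in $\R^d$ contains $rk$ points that have a partition with tolerance $k-m$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:box}, the set contains disjoint blocks $B_1,\dots,B_k$ of $r$ points each such that all sequences in $B_1\times\dots\times B_k$ have the same pattern. Partition their union into $A_1,\dots,A_r$ by giving one point of each block to each part.

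Suppose that $|Y|\le k-m$, and choose a set $J\subset[k]$ of $m$ indices whose blocks miss $Y$. Take any $x\in B_1\times\dots\times B_k$. By Lemma \ref{lem:tv}, applied to the points $x_j$ with $j\in J$, some partition $(I_1,\dots,I_r)$ of $J$ belongs to the pattern of $x$. For every $i$ and every $j\in I_i$, replace $x_j$ by the point of $B_j\cap A_i$. The resulting sequence $x'$ has the same pattern as $x$, so
\[
\emptyset\neq\bigcap_{i=1}^r\conv\{x'_j:j\in I_i\}\subset\bigcap_{i=1}^r\conv(A_i\setminus Y).\qedhere
\]
\end{proof}

\subsection{Tolerance of general sets}

\begin{prop}\label{prop:general}
Let $k\ge m$, $t\ge0$ and $q=\lfloor t/(k-m+1)\rfloor$. Every set $X$ of at least $M_k+qrk$ points in $\R^d$ has a partition with tolerance $t$.
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:key} $q+1$ times, each time to the points not yet chosen. This gives disjoint sets $S_0,\dots,S_q\subset X$ of size $rk$, each partitioned with tolerance $k-m$. Let $A_i$ be the union of their $i$-th parts, and add the unused points to $A_1$. If $|Y|\le t<(q+1)(k-m+1)$, then some $S_\ell$ contains at most $k-m$ points of $Y$. The hulls of the parts of $S_\ell$ still share a point after $Y$ is removed, and this point lies in every $\conv(A_i\setminus Y)$.
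\end{proof}

\section{Bounds on the tolerated Tverberg number}\label{sec:bounds}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In a partition with tolerance $t$ every part has more than $t$ points, since otherwise we could remove that part entirely. Together with Proposition \ref{prop:general}, this gives
\begin{equation}\label{eq:final}
r(t+1)\le N(d,t,r)\le\frac{k}{k-m+1}\,rt+M_k\qquad\text{for every }k\ge m.
\end{equation}
Divide by $t$, let $t\to\infty$, and then let $k\to\infty$. It follows that $N(d,t,r)/t\to r$.
\end{proof}

The error term can be made explicit. The recursion \eqref{eq:rec} has the solution $M(k,c)=\sum_{j=0}^{k-1}(cr)^{(r+1)^j}$, so $\log_2M_k\le3(r+1)^{2k}$. For large $t$, take the largest $k$ with $6(r+1)^{2k}\le\log_2t$. Then $M_k\le\sqrt t$ and $k$ has order $\log\log t$, so \eqref{eq:final} yields
$$N(d,t,r)=rt+O\left(\frac{t}{\log\log t}\right).$$
Thus two logarithms suffice in every dimension, whereas in the estimate of \cite{GRR} the number of iterated logarithms grows with $d$.

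The proof also explains why the leading term does not depend on the dimension. Apart from the monotonicity of the convex hull, geometry enters only through the constant $m$, and $m$ disappears from \eqref{eq:final} in the limit.

\end{document}
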